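# Nonlocal solitons in external potentials without a separation of scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study bright solitons of the one-dimensional nonlocal nonlinear Schrödinger equation, for an arbitrary bell-shaped response and for potentials of any width and depth. If the potential is a single well, not necessarily symmetric or smooth, we prove that each power carries at most one nodeless soliton. This soliton is the ground state and is orbitally stable. In a convex trap of curvature at least $\Omega^2$, its lowest mode has a frequency in the Newtonian range, all other modes have frequency at least $2\Omega$, and its center is confined for all time by an exact effective potential. For an attractive point defect, we show that a recently proposed defect mode is not a solution, establish the true family for every defect strength, and give a criterion for permanent trapping.

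## 1. Introduction

The subject of this work is the one-dimensional (1D) nonlocal nonlinear Schrödinger (NLS) equation
$$
iu_t+\tfrac12u_{xx}+nu=V(x)u,\qquad n=\int R(x-y)\,|u(y,t)|^2\,dy, \tag{1}
$$
where $V$ is an external potential and $R$ is the response function. It is the Hartree equation of an attractive Bose gas. It also describes beams in thermal media and nematic liquid crystals [2], where the standard response is
$$
R(x)=\frac{1}{2d}e^{-|x|/d},\qquad\text{so that}\qquad d^2n_{xx}-n+|u|^2=0. \tag{2}
$$
For this kernel and $V=0$ there is an exact soliton [3], of power $3/d$:
$$
u=f_0(x-x_0-kt)\,e^{ikx+i(d^{-2}-k^2)t/2},\qquad f_0(x)=\frac{3}{2\sqrt2\,d}\,\mathrm{sech}^2\frac{x}{2d}. \tag{3}
$$

Koutsokostas, Moseley, Horikis and Frantzeskakis [1] showed, by an adiabatic approximation, that this soliton obeys Newton's law when $V$ varies slowly on the scale $d$. For $V=-\epsilon\delta(x)$ they proposed a closed-form defect mode when $\epsilon d<1$, and they observed trapping numerically. Rigorous derivations of Newton's law for Hartree equations [4,5] also rely on slow variation. They further require nondegeneracy of the soliton, which must be assumed or verified kernel by kernel. The parabolic trap is an exception, since there the center of mass decouples exactly [6].

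Uniqueness and stability of trapped solitons are known for the *local* NLS with a point defect [7] or an even single well [8]. For focusing nonlocal equations, the uniqueness theorems known to us at arbitrary power concern $V=0$ and special kernels. These are the Coulomb kernel [9], Riesz kernels in recent work [10], and the kernel (2), for even profiles at fixed frequency [11]. In double wells, uniqueness is lost at strong coupling [12].

Here we remove the slow-variation hypothesis, the restriction to one kernel and one power, and any symmetry requirement on $V$. Our tool, derived in Sec. 2, is an identity that writes the second variation of the energy as a sum of squares. It is akin to the Brascamp–Lieb variance inequality [13]. The findings are as follows.

- **(i) Single wells (Sec. 3).** At each power there is at most one nodeless soliton, and it is stable. Within a natural class of confining potentials, uniqueness at all powers holds *if and only if* $V$ is a single well.
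- **(ii) Convex traps (Sec. 4).** We obtain sharp bounds on the oscillation frequencies and a Newtonian energy inequality valid for all times and amplitudes.
- **(iii) Point defects (Sec. 5).** There is exactly one defect mode for each power, whatever the value of $\epsilon d$. Solitons below an explicit escape velocity remain trapped forever.

Sec. 6 collects our conclusions.

## 2. Nonlocal bright solitons

### 2.1. Setting

Throughout, $R$ is bounded, even, nonincreasing for $x>0$, and tends to zero at infinity, with $R_0=R(0^+)>0$. Thus, almost everywhere,
$$
R(x)=\int_{s>|x|}dm(s), \tag{4}
$$
where $m$ is a positive measure on $(0,\infty)$ of total mass $R_0$.

We take $V=U-\epsilon\delta(x)$, with $\epsilon\ge0$ and $U$ locally bounded and bounded below. We call $V$ a *single well* if, for a suitable choice of origin, $U$ is nonincreasing for $x<0$ and nondecreasing for $x>0$. Its limits at $\pm\infty$, finite or not, are $U_\pm$.

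The energy space $\mathcal H$ has norm $\|u\|^2=\int|u_x|^2+(1+|U|)|u|^2$. We write $\|\cdot\|_2$ and $\langle\cdot,\cdot\rangle$ for the $L^2$ norm and pairing. The power is $P=\|u\|_2^2$ and the energy is $E=K-I$, where
$$
K(u)=\int\tfrac12|u_x|^2+V|u|^2,\qquad I(u)=\tfrac12\iint R(x-y)|u(x)|^2|u(y)|^2 . \tag{5}
$$
The nonlinearity is Lipschitz on bounded subsets of $L^2$. Hence Eq. (1) is globally well posed in $\mathcal H$ and conserves $P$ and $E$ ([14], Theorem 3.3.1).

By a *soliton* we mean a positive $f\in\mathcal H$ such that $fe^{i\omega t}$ solves Eq. (1):
$$
-\tfrac12f''+(V+\omega-n)f=0,\qquad n=R*\rho,\qquad \rho=f^2. \tag{6}
$$
A nonzero, nonnegative solution of Eq. (6) is positive, by uniqueness for ordinary differential equations. In particular, the modulus of any minimizer of $E$ at fixed power is a soliton. We denote the infimum of $E$ at power $P$ by $E_{\min}(P)$.

In the rest of this section, $f$ is a soliton in a single well, possibly a constant one.

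### 2.2. The stress

For a given $s>0$, a tilde denotes the shift $\tilde g(x)=g(x+s)$. Define
$$
\langle\!\langle F\rangle\!\rangle=\int dm(s)\int\rho\tilde\rho\,F(x,s)\,dx,\qquad S(x)=\int dm(s)\int_{x-s}^{x}\rho(y)\rho(y+s)\,dy . \tag{7}
$$
The function $S$ is the total attraction between the parts of the beam on the two sides of $x$. It is positive and continuous, and it vanishes at infinity. Since $n'(x)=\int[\rho(x+s)-\rho(x-s)]\,dm(s)$, we have $S'=\rho n'$. Fubini's theorem gives
$$
\Big\langle\!\Big\langle\int_x^{x+s}g\Big\rangle\!\Big\rangle=\int Sg . \tag{8}
$$

Let $p=\rho'/\rho$ and $\Pi=\frac12f'^2-(U+\omega-n)\rho$. For $x\ne0$, Eq. (6) yields
$$
-\rho p'=4\Pi,\qquad d\Pi=\rho n'\,dx-\rho\,dU .
$$
Hence $G=\Pi-S$ satisfies $dG=-\rho\,dU$, so $G$ is nondecreasing for $x<0$ and nonincreasing for $x>0$. Its limits at $\pm\infty$ are zero, because $\Pi$ is integrable and $S\to0$. Therefore $G\ge0$.

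At the origin $f'$ jumps by $-2\epsilon f(0)$, so $p$ jumps by $-4\epsilon$. Altogether,
$$
-dp=b\,dx+d\lambda,\qquad b=\frac{4S}{\rho}>0,\qquad d\lambda=\Big(\frac{4G}{\rho}+4\epsilon\delta\Big)dx\ \ge0 . \tag{9}
$$
If $\lambda=0$, then $\epsilon=0$ and $U$ is constant on each half-line. In that case $U$ has no jump at the origin either, since $G$ would jump by $-\rho(0)$ times that amount. So $\lambda\neq0$ unless $V$ is constant.

By Eq. (9), $\rho$ is log-concave. Let $\rho_*=\rho(x_*)$ be its maximum. At distance $eP/\rho_*$ from $x_*$ the density is at most $\rho_*/e$, since otherwise the power would exceed $P$. Concavity of $\ln\rho$ then gives
$$
\rho(x)\le\rho_*\exp\Big(1-\frac{\rho_*|x-x_*|}{eP}\Big). \tag{10}
$$
Finally, $U_\pm+\omega>0$. Otherwise $f$ would be positive and concave on a half-line, and so not square integrable.

### 2.3. The second variation

The linearized operators are
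$$
L_-=-\tfrac12\partial_x^2+V+\omega-n,\qquad L_+\phi=L_-\phi-2f\,R*(f\phi).
$$
Let $\phi\in H^1$ be real and compactly supported. Testing Eq. (6) with $\phi^2/f$ gives
$$
\langle L_-\phi,\phi\rangle=\tfrac12\int\rho\,[(\phi/f)']^2 . \tag{11}
$$
Assume also that $\phi\perp f$, and introduce the relative density change $w$ and the displacement $\xi$:
$$
w=\frac{2\phi}{f},\qquad \xi=-\frac1\rho\int_{-\infty}^x\rho w,\qquad\text{so that}\quad w=-\xi'-p\xi . \tag{12}
$$
Both have compact support. Using Eq. (4) and $\int_{x-s}^{x+s}\rho w=(\rho\xi)(x-s)-(\rho\xi)(x+s)$, we find
$$
H:=2\langle L_+\phi,\phi\rangle=\tfrac14\int\rho w'^2-\langle\!\langle\tilde w\xi-w\tilde\xi\rangle\!\rangle . \tag{13}
$$

Put $D=p-\tilde p$. By Eq. (9), $D=B+\Lambda$ for almost every $x$, where $B=\int_x^{x+s}b$ and $\Lambda=\lambda((x,x+s))$. By Eq. (12),
$$
(\rho\tilde\rho\,\xi^2)'=-\rho\tilde\rho\,(D\xi^2+2w\xi),\qquad(\rho\tilde\rho\,\tilde\xi^2)'=\rho\tilde\rho\,(D\tilde\xi^2-2\tilde w\tilde\xi).
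$$
Both derivatives integrate to zero, and therefore
$$
\langle\!\langle\tilde w\xi-w\tilde\xi\rangle\!\rangle=\big\langle\!\big\langle(\tilde w-w)(\xi+\tilde\xi)-\tfrac12D(\xi^2+\tilde\xi^2)\big\rangle\!\big\rangle .
$$
Since $\rho/4=S/b$, Eq. (8) turns the first term of Eq. (13) into $\langle\!\langle\int_x^{x+s}w'^2/b\rangle\!\rangle$. With $\bar\xi(x)=(\xi+\tilde\xi)/2$, completing the square gives the central identity
$$
\boxed{\;H=\Big\langle\!\Big\langle\int_x^{x+s}\frac{[w'(y)-b(y)\bar\xi(x)]^2}{b(y)}\,dy+\frac B4(\tilde\xi-\xi)^2+\frac\Lambda2(\xi^2+\tilde\xi^2)\Big\rangle\!\Big\rangle\;} \tag{14}
$$

Any real $\phi\in\mathcal H$ with $\phi\perp f$ is a limit in $\mathcal H$ of compactly supported functions orthogonal to $f$. Along such a sequence, $w'$ converges in $L^2_{\rm loc}$ and $\xi$ converges locally uniformly. By Fatou's lemma, Eqs. (11) and (14) hold for $\phi$ with "$\ge$" in place of "$=$".

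Suppose now that $H=0$. For some $s>0$, all three terms of Eq. (14) vanish for almost every $x$. The second gives $\tilde\xi=\xi$. The first then gives $w'/b=\xi(x)$ on $(x,x+s)$. These intervals overlap, so $\xi$ is constant and $\phi=-\xi f'$. If $V$ is not constant, the third term forces $\xi=0$.

Because $U_\pm+\omega>0$, each form $\langle L_\pm\phi,\phi\rangle$ is the sum of a form equivalent to $\|\phi\|^2$ and a weakly continuous form. Strict positivity thus implies coercivity. For every nonconstant single well there is $c>0$ such that
$$
\langle L_\pm\phi,\phi\rangle\ge c\|\phi\|^2\qquad\text{for all }\phi\in\mathcal H,\ \phi\perp f. \tag{15}
$$
If $V$ is constant and $f$ is even, the same holds for even $\phi$, since $f'$ is odd.

Equation (15) has two standard consequences [15].

*Stability.* For $u$ near the orbit of $f$, write $u=e^{i\theta}(f+v)$ with $v=\phi+i\psi$ small and $\psi\perp f$. Let $\Delta P=\|u\|_2^2-P$, so that $2\langle f,\phi\rangle=\Delta P-\|v\|_2^2$. Then, with new constants,
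$$
E(u)-E(f)+\omega\Delta P=\langle L_+\phi,\phi\rangle+\langle L_-\psi,\psi\rangle+O(\|v\|^3)\ge c\|v\|^2-C(\Delta P)^2 . \tag{16}
$$
The left side and $\Delta P$ are conserved. By continuity in time, for all sufficiently small $\eta$,
$$
\|u(0)-f\|\le\eta\quad\Longrightarrow\quad\inf_\theta\|u(t)-e^{i\theta}f\|\le C\eta\quad\text{for all }t. \tag{17}
$$

*Continuation.* The linearization of Eq. (6) and of the power constraint is $(\phi,\kappa)\mapsto(L_+\phi+\kappa f,\,2\langle f,\phi\rangle)$. By Eq. (15) and the Lax–Milgram lemma, it is invertible from $\mathcal H\times\mathbb R$ to $\mathcal H^*\times\mathbb R$. So $f$ lies on a locally unique $C^1$ branch when we vary $P$, the strength of $R$, or a form-bounded term in $V$. The continued solutions stay positive, because the lowest eigenvalue $0$ of $L_-$ is simple and isolated.

## 3. Solitons in single-well potentials

**Theorem 1.** *Let $V$ be a nonconstant single well.*

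*(a) There is at most one soliton of any given power. When it exists, it is the unique minimizer of $E$ at that power, up to phase, and it satisfies (15) and (17).*

*(b) The frequency is a strictly increasing function of the power. Hence there is also at most one soliton of any given frequency.*

*(c) If $U_+=U_-$, a soliton exists for every $P>0$.*

### 3.1. Confining wells

Let $U_\pm=\infty$. Then $\mathcal H$ embeds compactly in $L^2$, and a minimizer exists for each $P$. Replace $R$ by $\tau R$ with $0\le\tau\le1$, and let $Z$ be the set of all triples $(\tau,f,\omega)$ describing solitons of power $P$.

The number $-\omega$ is the lowest eigenvalue of $-\frac12\partial_x^2+V-\tau n$, and $0\le n\le R_0P$. Hence $\omega$ and $\|f\|$ are bounded on $Z$. Any sequence in $Z$ therefore has a subsequence along which $\tau$ and $\omega$ converge, $f$ converges in $L^2$, and $n$ converges uniformly. By Eq. (6), $f$ then converges in $\mathcal H$. Thus $Z$ is compact.

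The continuation property holds at every point of $Z$, including $\tau=0$, where $L_+=L_-$. So the number of solitons is finite and locally constant in $\tau$. At $\tau=0$ the only one is the linear ground state. Hence there is exactly one soliton at $\tau=1$, and it is the minimizer.

### 3.2. General wells

For $\gamma>0$, let $f_\gamma$ be the unique soliton of power $P$ in the confining well $V+\gamma x^2$. It minimizes $E_\gamma=E+\gamma\int x^2|u|^2$.

Suppose that $f$ is a soliton of power $P$ for $V$. By Eq. (16), there is $r>0$ such that $E(g)-E(f)\ge c\|g-f\|^2$ for all real $g$ of power $P$ with $\|g-f\|\le r$. By compactness, $E_\gamma$ has a minimizer $g_\gamma$ among these $g$. Comparing it with $f$, which decays exponentially by Eq. (10), gives
$$
c\|g_\gamma-f\|^2\le\gamma\int x^2\rho\ \longrightarrow\ 0\qquad(\gamma\to0).
$$
Hence $|g_\gamma|\to f$ in $\mathcal H$ as well. For small $\gamma$, the function $|g_\gamma|$ is thus also a minimizer, and it lies in the interior of the ball. It is therefore a soliton for $V+\gamma x^2$, so $|g_\gamma|=f_\gamma$.

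We conclude that $f=\lim f_\gamma$, which proves uniqueness. Moreover, $E(f_\gamma)\le E_\gamma(u)$ for every compactly supported $u$ of power $P$. Letting $\gamma\to0$ gives $E(f)=E_{\min}(P)$. Any other minimizer has modulus $f$, hence solves $L_-u=0$, and so equals $e^{i\theta}f$. This proves (a).

For (b), note that $v_P=f/\sqrt P$ minimizes $K-PI$ on the unit sphere of $L^2$. Let $P_1<P_2$ be two powers that carry solitons. Testing each of the two problems with the other's minimizer gives $I(v_{P_1})\le I(v_{P_2})$. Since $I>0$, it also shows that $E_{\min}(P)/P$ is strictly smaller at $P_2$. Multiplying Eq. (6) by $f$ yields
$$
\omega=-\frac{E_{\min}(P)}{P}+P\,I(v_P), \tag{18}
$$
and (b) follows.

For (c) it remains to treat finite limits. We may take $U_\pm=0$, so that $V\le0$. The trial functions $\sqrt\kappa\,u(\kappa x)$ have $K\le C\kappa^2$ and $I\ge c\kappa$ for small $\kappa$. Hence $E_{\min}(P)<0$.

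The $f_\gamma$ are bounded in $H^1$, and $E(f_\gamma)\to E_{\min}(P)$. Their maxima stay away from zero, since otherwise $\int Vf_\gamma^2$ and $I(f_\gamma)$ would both tend to zero along a subsequence. By Eq. (10), after centering at the maxima, a subsequence converges in $L^2$ and weakly in $H^1$ to some $g$ of power $P$.

If the centers escaped to infinity, we would have $E_{\min}(P)\ge E_0(g)$, where $E_0$ is the energy with $V=0$. But a suitable translate of $g$ has $\int Vg^2<0$, and hence energy below $E_0(g)$. So the centers stay bounded, and a translate of $g$ is a minimizer. ∎

### 3.3. Necessity of a single well

**Proposition.** *Let $R(x)<R_0$ for $x\ne0$, as in Eq. (2). Let $V$ be continuous, polynomially bounded, and tend to $\infty$ at $\pm\infty$. If $V$ is not a single well, there are at least two solitons for every large $P$.*

The mechanism is the one found in Ref. [12]. There are points $x_1<x_c<x_2$ with $V(x_c)>\max\{V(x_1),V(x_2)\}$. For real $u=\sqrt P\,v$,
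$$
\frac EP=\Phi(v)+\int Vv^2-\frac{PR_0}2,\qquad\Phi(v)=\frac12\int v'^2+\frac P2\iint[R_0-R(x-y)]\,v^2(x)v^2(y).
$$
Narrow trial functions show that $\Phi_{\min}=\inf_{\|v\|_2=1}\Phi$ is $o(P)$ as $P\to\infty$. Whenever $\Phi(v)=o(P)$, the double integral tends to zero, so a translate of $v^2$ converges to a Dirac mass.

Solitons in a sufficiently weak parabolic trap provide log-concave $v$ with $\Phi(v)\le\Phi_{\min}+o(1)$. Translate their maxima to $x_1$. By Eq. (10), $\int Vv^2\to V(x_1)$ and $\int_{-\infty}^{x_c}v^2\to1$.

Now minimize $\Phi+\int Vv^2$ subject to $\|v\|_2=1$ and $\int_{-\infty}^{x_c}v^2\ge\frac12$. A nonnegative minimizer exists by compactness. Comparison with the functions just constructed shows that it has $\Phi=o(P)$ and $\int Vv^2\le V(x_1)+o(1)$.

Its concentration points are therefore bounded, and each of their limit points $y$ satisfies $y\le x_c$ and $V(y)\le V(x_1)$. Thus $y<x_c$, and the inequality constraint is inactive for large $P$. This gives a soliton with most of its power to the left of $x_c$. The same argument with $x_2$ gives one to the right. ∎

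## 4. Solitons in convex traps

We now take $\epsilon=0$ and $V\in C^2$, with
$$
0<\Omega^2\le V''\le\Omega_+^2 .
$$
No relation is assumed between $\Omega$ and the soliton width. By Theorem 1, there is exactly one soliton $f$ for each power $P$.

Small perturbations $u=e^{i\omega t}(f+\phi+i\psi)$ obey $\phi_t=L_-\psi$ and $\psi_t=-L_+\phi$. The nonzero eigenvalues of this system are $\pm i\nu_j$, with $0<\nu_1\le\nu_2\le\cdots$. The $\nu_j^2$ are the min–max values, on $f^\perp$, of
$$
\frac{\langle L_+\phi,\phi\rangle}{N},\qquad N=\langle L_-^{-1}\phi,\phi\rangle .
$$
We define the center of $u$ as $X=P^{-1}\int x|u|^2$. The effective potential $\mathcal V(X)$ is the infimum of $E/P$ at power $P$ and center $X$.

**Theorem 2.** *For every $P>0$:*

*(a) $\Omega^2\le\nu_1^2\le P^{-1}\int\rho V''\le\Omega_+^2$, and $\nu_2\ge2\Omega$.*

*(b) $\mathcal V\in C^2(\mathbb R)$ and $\Omega^2\le\mathcal V''\le\Omega_+^2$. Every solution of power $P$ satisfies, for all $t$,*
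$$
\tfrac12\dot X^2+\mathcal V(X)\le E/P . \tag{19}
$$

### 4.1. Oscillation frequencies

Let $\phi\perp f$ be compactly supported, and put $a=-p'=4(S+G)/\rho>0$. Here $G(x)=\int_x^\infty\rho V'$ and $\int\rho V'=0$. Differentiating $a'+pa=4(n'-V')$ gives
$$
\rho a^2-(\rho a')'=4\rho(V''-n'').
$$
By Eq. (12), $-w'=z-a\xi$ with $z=(\rho\xi')'/\rho$. Integration by parts gives
$$
\int\rho z^2=\int\rho(\xi''^2+a\xi'^2),\qquad-2\int\rho az\xi=2\int\rho a\xi'^2-\int(\rho a')'\xi^2 .
$$
Combining these three relations,
$$
\tfrac14\int\rho w'^2=\tfrac14\int\rho\xi''^2+3\int(S+G)\xi'^2+\int\rho(V''-n'')\xi^2 .
$$

The nonlocal terms are
$$
\int\rho n''\xi^2=\langle\!\langle\tilde p\xi^2-p\tilde\xi^2\rangle\!\rangle,\qquad \tilde w\xi-w\tilde\xi=\xi'\tilde\xi-\tilde\xi'\xi+D\xi\tilde\xi .
$$
In the first of them, write
$$
\tilde p\xi^2-p\tilde\xi^2=\tfrac12(p+\tilde p)(\xi^2-\tilde\xi^2)-\tfrac12D(\xi^2+\tilde\xi^2),
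$$
and integrate by parts using $(\rho\tilde\rho)'=(p+\tilde p)\rho\tilde\rho$. With $\zeta=\tilde\xi-\xi$, Eq. (13) becomes
$$
H=\int\Big[\rho V''\xi^2+3(S+G)\xi'^2+\tfrac14\rho\xi''^2\Big]-\big\langle\!\big\langle(\xi'+\tilde\xi')\zeta-\tfrac12D\zeta^2\big\rangle\!\big\rangle . \tag{20}
$$

Let $\chi(y)=2(y-x)/s-1$, so that $|\chi|\le1$ on $[x,x+s]$. Since $D=\int_x^{x+s}a$,
$$
(\xi'+\tilde\xi')\zeta=\frac{2\zeta^2}{s}+\zeta\int_x^{x+s}\chi\,\xi''\le\int_x^{x+s}\Big(2\xi'^2+\frac{\xi''^2}{2a}\Big)+\tfrac12D\zeta^2 .
$$
By Eq. (8) and $S/a\le\rho/4$, the last bracket in Eq. (20) is at most $2\int S\xi'^2+\frac18\int\rho\xi''^2$. Hence
$$
H\ge\int\rho V''\xi^2+3\int G\xi'^2 . \tag{21}
$$

The last integral is controlled by a Poincaré inequality of Cacoullos type [16], which we derive. From $\int\rho V'=0$,
$$
PG(q)=\iint_{x<q<y}\rho(x)\rho(y)\,[V'(y)-V'(x)]\ge\Omega^2\iint_{x<q<y}\rho(x)\rho(y)\,(y-x).
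$$
Multiply by $\xi'(q)^2$, integrate over $q$, and use $(y-x)\int_x^y\xi'^2\ge[\xi(y)-\xi(x)]^2$. This gives
$$
\int G\xi'^2\ge\Omega^2\Big[\int\rho\xi^2-\frac1P\Big(\int\rho\xi\Big)^2\Big].
$$

Finally, $L_-(f\theta)=\phi$ when $\theta'=\xi$. Hence $N=\frac12\int\rho\xi^2$, while $\int\rho\xi=2\langle xf,\phi\rangle$. Equation (21) and the Cauchy–Schwarz inequality now read
$$
\langle L_+\phi,\phi\rangle\ge\Omega^2N+3\Omega^2\Big(N-\frac2P\langle xf,\phi\rangle^2\Big),\qquad N\ge\frac2P\langle xf,\phi\rangle^2 . \tag{22}
$$
By density, these hold for all real $\phi\in\mathcal H$ orthogonal to $f$.

The Rayleigh quotient is thus at least $\Omega^2$, and it is at least $4\Omega^2$ on the hyperplane $\phi\perp xf$. The min–max principle gives $\nu_1\ge\Omega$ and $\nu_2\ge2\Omega$.

For the upper bound we use the usual sum-rule test function $f'$ (cf. Ref. [17]). It lies in $\mathcal H$ by Eqs. (6) and (10). From $L_+f'=-V'f$ and $L_-(xf)=-f'$,
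$$
\langle L_+f',f'\rangle=\tfrac12\int\rho V'',\qquad N=\tfrac12P . \tag{23}
$$
This proves (a). In a parabolic trap, $\nu_1=\Omega$ for all $P$ and $\nu_2\to2\Omega$ as $P\to0$, so the constants are optimal.

### 4.2. The effective potential

For $F\in\mathbb R$, the tilted trap $V-Fx$ satisfies the same hypotheses as $V$. Its soliton $f_F$ of power $P$ is unique and, by continuation, is $C^1$ in $F$. Let $X(F)$ be its center, and let $L_+$ now refer to $f_F$.

The function $\phi=\partial_Ff_F$ is orthogonal to $f_F$ and solves $L_+\phi+(\partial_F\omega)f_F=xf_F$. Therefore
$$
\langle L_+\phi,\phi\rangle=\langle xf_F,\phi\rangle=\tfrac12PX'(F),\qquad\langle L_+\phi,f_F'\rangle=-\tfrac12P .
$$
Equation (22) gives $X'\le\Omega^{-2}$. The Cauchy–Schwarz inequality for the form $L_+$, with Eq. (23), gives $X'\ge\Omega_+^{-2}$. Hence $F\mapsto X(F)$ is a diffeomorphism of $\mathbb R$.

Since $f_F$ minimizes $E-FPX$, we have $\mathcal V(X(F))=E(f_F)/P$ and $\mathcal V'(X(F))=F$. Thus $\mathcal V''=1/X'$ lies in $[\Omega^2,\Omega_+^2]$.

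For any solution, $P\dot X=\mathrm{Im}\int\bar uu_x$. Hence $E(u)=\frac12P\dot X^2+E(e^{-i\dot Xx}u)$, which gives Eq. (19). ∎

For initial data $f_Fe^{ikx}$, Eq. (19) is an equality at $t=0$. The center of such a beam never passes the turning points of the corresponding Newtonian particle in $\mathcal V$.

### 4.3. Parabolic traps

Let $V=\frac12\Omega^2x^2$ and $\ddot X_0=-\Omega^2X_0$. Substitution shows that the known transformation [6]
$$
u(x,t)\ \mapsto\ u(x-X_0,t)\,e^{i\dot X_0(x-X_0/2)}
$$
maps solutions to solutions. Applied to the soliton of Theorem 1, it gives
$$
u=f(x-X_0(t))\,\exp\!\big\{i\big[\dot X_0(x-\tfrac12X_0)+\omega t\big]\big\}. \tag{24}
$$
This is an exact, shape-preserving Newtonian solution for every $\Omega$, every power and every amplitude.

Theorem 1 adds that the profile is unique, and that the stability estimate (17) holds in the moving frame with constants independent of the amplitude. The restriction $\Omega d\ll1$ of Ref. [1] is therefore needed only when the free profile $f_0$ is used in place of $f$.

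## 5. Solitons and point defects

We turn to $V=-\epsilon\delta(x)$ with $\epsilon>0$. The defect mode proposed in Ref. [1], for the kernel (2), has $f=f_0(|x|-\chi_0)$ and $n$ proportional to $f$. No such pair solves Eq. (6). The defect forces the corner $f'(0^+)-f'(0^-)=-2\epsilon f(0)$, whereas $d^2n''=n-f^2$ makes $n'$ continuous. The correct statement is the following.

**Theorem 3.** *Let $V=-\epsilon\delta(x)$.*

*(a) For every $P>0$ there is exactly one defect mode, that is, one soliton of power $P$. It is even, log-concave and orbitally stable. The map $P\mapsto\omega$ is an increasing bijection of $(0,\infty)$ onto $(\epsilon^2/2,\infty)$. For the kernel (2),*
$$
\frac{\epsilon(1+4\epsilon d)}{2(1+2\epsilon d)^2}\,P\ \le\ \omega-\frac{\epsilon^2}2\ \le\ \frac{P}{2d}. \tag{25}
$$

*(b) For the kernel (2) and initial data $f_0(x-x_0)e^{ikx}$, the solution satisfies, for all $t$,*
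$$
|u(0,t)|^2\ge\frac{9}{8d^2}\,\mathrm{sech}^4\frac{x_0}{2d}-\frac{3k^2}{2\epsilon d}. \tag{26}
$$

### 5.1. Defect modes

Existence, uniqueness, stability and monotonicity follow from Theorem 1, and log-concavity from Eq. (9). Uniqueness implies evenness. The continuation property shows that $\omega(P)$ is continuous.

The linear ground state is $v_0=\sqrt\epsilon\,e^{-\epsilon|x|}$, with $K(v_0)=-\epsilon^2/2$. Since $n\le R_0P$, we have $\omega\le\epsilon^2/2+R_0P$.

The comparison used for Eq. (18) gives $I(v_P)\ge I(v_0)$ and $-E_{\min}(P)/P\ge\epsilon^2/2+PI(v_0)$. Hence $\omega\ge\epsilon^2/2+2PI(v_0)$. These two bounds determine the range of $\omega$.

The autocorrelation of $v_0^2$ is $\frac\epsilon2(1+2\epsilon|x|)e^{-2\epsilon|x|}$. Integrating it against the kernel (2) gives $2I(v_0)$, and Eq. (25) follows.

The condition $\epsilon d<1$ of Ref. [1] thus says only that the particular frequency $1/(2d^2)$ lies above $\epsilon^2/2$. A defect mode with the power $3/d$ of the soliton (3) exists for every $\epsilon d$.

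### 5.2. Permanent trapping

We first show that $f_0$ minimizes the free energy $E_0$ at power $3/d$. For $V=0$, Eqs. (15) and (16) hold on even functions. So the argument at the start of Sec. 3.2 can be carried out among even $g$. An interior minimizer among even functions solves the full stationary equation, because that equation is reflection symmetric. We obtain $f_0=\lim f_\gamma$, and hence $E_0(f_0)=E_{\min}(3/d)$ for $V=0$.

Conservation of energy now gives
$$
E_0(f_0)+\frac{3k^2}{2d}-\epsilon f_0(x_0)^2=E_0(u(t))-\epsilon|u(0,t)|^2\ge E_0(f_0)-\epsilon|u(0,t)|^2 ,
$$
which is Eq. (26). ∎

The right side of Eq. (26) is positive exactly when
$$
k^2<\frac{3\epsilon}{4d}\,\mathrm{sech}^4\frac{x_0}{2d}. \tag{27}
$$
The $H^1$ norm of $u$ stays bounded, so under this condition a fixed positive amount of power remains in $|x|\le1$ for all time. Equation (27) is the Newtonian condition for a bound orbit in the potential $-\epsilon f_0(X)^2/P$. It applies in all three regimes of Ref. [1], whether $\epsilon d$ is small, of order one or large.

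## 6. Conclusions

We have shown that several particle-like properties of nonlocal solitons need no separation of scales. For every bell-shaped response, a single well holds at most one nodeless soliton per power, and that soliton is stable. In a convex trap, the curvature bounds of $V$ pass unchanged to the lowest frequency and to the effective potential, while all other modes lie at or above $2\Omega$. For the point defect, we have replaced the formula of Ref. [1] by a complete classification of the nodeless defect modes and given an all-time trapping criterion. These results rest on the identities (14) and (20).

Some questions remain open. In anharmonic traps, Eq. (19) is an inequality and not an equation of motion, since energy may pass to internal modes. The criterion (27) is only sufficient, and it does not cover capture assisted by radiation. It would also be interesting to know whether $\nu_j\ge j\Omega$ for every $j$, and whether Eq. (14) has a counterpart in higher dimensions.
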